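\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bar{\overline}
\newcommand{\bu}{\mathbf u}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\jm}{\langle m\rangle}

\title[Rotating convection with fractional vertical dissipation]
{Global regularity for a rapidly rotating constrained convection model with weaker, fractional vertical dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cao, Guo and Titi proved global well-posedness in $H^1$ for a reduced model of rapidly rotating convection, after adding a dissipation of second order in the vertical variable to the vorticity equation. We prove global well-posedness for a class of dissipations that contains theirs, a strictly weaker one of vertical order $3/2$, and the fractional vertical viscosity of order $4/3$. The initial data need no vertical derivative. For $H^1$ data, the full $H^1$ norm decays exponentially. The proof rests on a new scale-critical bound for the vorticity. Under a mild condition on the vertical order, we determine exactly the dissipations for which this bound holds.
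\end{abstract}

\section{Introduction}\label{S1}

\subsection{The model}
Convection in a rapidly rotating layer organizes itself into tall columns. Sprague et al.\ \cite{SJKW} (see also \cite{JK}) described this regime by an asymptotically reduced system. In the form studied in \cite{CGT2}, it is the case $\cD=0$ of
\begin{align}
&w_t+\bu\cdot\nabla_h w-\phi_z=\Gamma\theta+\nu\Delta_h w,\label{m1}\\
&\omega_t+\bu\cdot\nabla_h\omega-w_z=\nu\Delta_h\omega-\cD\omega,\label{m2}\\
&\theta_t+\bu\cdot\nabla_h\theta+w\,\bar{w\theta}=\kappa\Delta_h\theta,\label{m3}\\
&\omega=-\Delta_h\phi,\qquad \bu=(\phi_y,-\phi_x)^{tr}.\label{m4}
\end{align}
The unknowns are periodic on $\Omega=[0,L]^2\times[0,1]$. They are the horizontal velocity $\bu$, with stream function $\phi$ and vorticity $\omega$, the vertical velocity $w$, and the temperature fluctuation $\theta$. The operators $\nabla_h$ and $\Delta_h$ act in $(x,y)$, and a bar denotes the average in $(x,y)$. All unknowns have zero horizontal average. The constants $\nu=1/Re$ and $\kappa=1/Pe$ are positive, and $\Gamma$ is the buoyancy number. The operator $\cD$ is an added dissipation.

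For $\cD=0$, nothing in the system smooths in $z$, while the equations are coupled through $\phi_z$ and $w_z$. Global regularity is then an open problem (see \cite{CGT4}). Cao, Guo and Titi \cite{CGT2} proved global well-posedness for data in $H^1(\Omega)$ when $-\cD\omega=\epsilon^2\phi_{zz}$. They had treated the case $\theta=0$, a Hasegawa--Mima model, in \cite{CGT1}. Their later papers \cite{CGT3,CGT4} concern the limit of infinite Prandtl number, in which the velocity equations become linear and stationary. To our knowledge, \cite{CGT2} is the best large-data result available for (\ref{m1})--(\ref{m4}).

In this work we weaken the dissipation. The model case is
\begin{align}\label{family}
\cD=\epsilon^2|\partial_z|^{\alpha}(-\Delta_h)^{\beta/2},\qquad\epsilon>0,
\end{align}
for which \cite{CGT2} covers $(\alpha,\beta)=(2,-2)$. We prove global well-posedness in the whole range
\begin{align}\label{range}
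\alpha>1,\qquad 2\alpha+\beta\ge2,\qquad 6\alpha+\beta\ge8.
\end{align}
In particular, the term $\epsilon^2\phi_{zz}$ may be replaced by either of
\begin{align}\label{examples}
-\epsilon^2|\partial_z|^{3/2}(-\Delta_h)^{1/2}\phi,\qquad\quad -\epsilon^2|\partial_z|^{4/3}\omega .
\end{align}
To compare strengths, let $\xi$ and $m$ be the horizontal and vertical frequencies. On the line $2\alpha+\beta=2$, the symbol of (\ref{family}) is $\epsilon^2|\xi|^2(|m|/|\xi|^2)^\alpha$. For $|m|\le|\xi|^2$ it is dominated by the horizontal viscosity. For $|m|>|\xi|^2$, the first operator in (\ref{examples}) is smaller than that of \cite{CGT2} by the factor $(|m|/|\xi|^2)^{-1/2}$.

The argument of \cite{CGT2} starts from the enstrophy balance. There the source term $(w_z,\omega)$ is at most $\|\nabla_hw\|_2\|\bu_z\|_2$, and the dissipation controls $\bu_z$. This control is lost for the operators (\ref{examples}). Instead, we subtract from $\omega$ its linear response to $w_z$, which the energy controls through maximal regularity. The remainder obeys an enstrophy balance with no linear source. The result is a bound on
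\begin{align}\label{critical}
\int_0^\infty\big\||\partial_z|^{1/2}\omega\big\|_2^2\,dt .
\end{align}
On the whole space, this quantity is invariant under the two-dimensional Navier--Stokes scaling and under all dilations in $z$. It misses the norm of $L^2_tL^\infty_zL^2_{x,y}$ only by a logarithm, and that is enough for regularity.

Several ingredients have precedents. Splitting off a linear part before an energy estimate is a classical device; compare \cite{Cal}. Changes of unknown that remove a linear source from a vorticity equation are used for Boussinesq systems in \cite{HKR}. In \cite{CGT3,CGT4}, the linear velocity equations serve to turn horizontal smoothing into vertical smoothing. The estimate of the temperature at each fixed height, and the use of different approximations for velocity and temperature, come from \cite{CGT2}.

We do not settle the case $\cD=0$, and (\ref{range}) does not include $\beta=-2$ with $\alpha<2$. We do show that the last two inequalities in (\ref{range}) are necessary for the bound on (\ref{critical}). This is a statement about an a priori estimate, and we make no claim about blow-up.

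The rest of section \ref{S1} fixes the notation and states the results. Section \ref{S2} collects inequalities. Existence is proved in section \ref{S3}, uniqueness and continuous dependence in section \ref{S4}, and decay in section \ref{S5}. Section \ref{S6} discusses the sharpness of the assumptions.

\subsection{Preliminaries}
We normalize the measure so that $\Omega$ has volume one, and write $\|\cdot\|_2$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$. For norms at a fixed height we write
\[
|f|_p=\big(\bar{|f|^p}\big)^{1/p},\qquad \|f\|_{\infty,2}=\operatorname*{ess\,sup}_{z}|f|_2 .
\]
Thus $|f|_p$ is a function of $z$, and $\|f\|_2^2=\int_0^1|f|_2^2\,dz$. A function with $\bar f=0$ has the expansion
\[
f=\sum\hat f(\xi,m)e^{i(\xi_1x+\xi_2y+mz)},\qquad \xi\in\tfrac{2\pi}{L}\mathbb Z^2\setminus\{0\},\quad m\in2\pi\mathbb Z .
\]
In particular $|\xi|\ge2\pi/L$, so the Poincar\'e inequality $|f|_2\le\frac L{2\pi}|\nabla_hf|_2$ holds. Put $\jm=1+|m|$, and let $\Lambda_h$ and $\Lambda_z$ be the Fourier multipliers with symbols $|\xi|$ and $\jm$. We also set
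\[
\gamma=\frac{4\pi^2}{L^2}\min\{\nu,\kappa\}.
\]
At each height, (\ref{m4}) gives $|\nabla_h\bu|_2=|\omega|_2$ and, for sufficiently regular $f$,
\begin{align}\label{cancel}
\bar{(\bu\cdot\nabla_hf)f}=0,\qquad \bar{(\bu\cdot\nabla_hf)\phi}=0,\qquad \bu\cdot\nabla_h\omega=\nabla_h\times(\bu\cdot\nabla_h\bu).
\end{align}

Throughout, $\cD$ is a Fourier multiplier with a finite symbol $d(\xi,m)=d(-\xi,-m)\ge0$. The total dissipation in (\ref{m2}) and its symbol are
\[
\cL=-\nu\Delta_h+\cD,\qquad \ell(\xi,m)=\nu|\xi|^2+d(\xi,m).
\]
Our assumptions are that, for some $c_0>0$ and $\delta\in(0,\frac14]$ and for all $(\xi,m)$,
\begin{align}
\ell(\xi,m)&\ge c_0\min\big\{|m|^{3/2}|\xi|^{-1},\ |m||\xi|^2\big\},\tag{H1}\label{H1}\\
\ell(\xi,m)&\ge c_0|m|^{1+\delta}|\xi|^{-2\delta}.\tag{H2}\label{H2}
\end{align}
Condition (\ref{H1}) is the essential one. Condition (\ref{H2}) asks for a vertical order above one, by an arbitrarily small margin.

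Both conditions hold for (\ref{family}) in the range (\ref{range}). Indeed, for $|m|\le|\xi|^2$ the term $\nu|\xi|^2$ suffices. For $|m|>|\xi|^2$ we have $d\ge c|\xi|^2(|m|/|\xi|^2)^\alpha$, which gives (\ref{H2}) with $\delta\le\alpha-1$. The ratio of $d$ to $|m|^{3/2}|\xi|^{-1}$ is monotone in $|m|$ and is bounded below at $|m|=|\xi|^2$ and at $|m|=|\xi|^6$, hence between these values. For $|m|\ge|\xi|^6$ we have $d\ge\epsilon^2|m||\xi|^{6\alpha+\beta-6}\ge c|m||\xi|^2$. This gives (\ref{H1}).

\subsection{Main results}
Write $U=(\bu,w,\theta)^{tr}$. Let $V$ be the space of periodic $U\in(L^2(\Omega))^4$ such that $\nabla_h\cdot\bu=0$, $\bar U=0$, and
\[
\|U\|_V=\|\nabla_hU\|_2+\|\theta\|_{\infty,2}<\infty .
\]
This norm contains no vertical derivative. It is bounded by $C\|U\|_{H^1(\Omega)}$, by the Sobolev inequality in $z$.

\begin{definition}\label{def}
Let $T>0$ and $U_0\in V$. A \emph{strong solution} of (\ref{m1})--(\ref{m4}) on $[0,T]$ is a function $U:[0,T]\to V$ such that
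\begin{enumerate}[(i)]
\item $U\in C([0,T];L^2(\Omega))$, $\sup_t\|U(t)\|_V<\infty$, and $\cL^{1/2}\omega$, $\Delta_hw$, $\Delta_h\theta$ belong to $L^2(\Omega\times(0,T))$;
\item every Fourier coefficient of (\ref{m1})--(\ref{m3}) holds in time-integrated form;
\item $U(0)=U_0$.
\end{enumerate}
\end{definition}

The letter $C$ denotes constants that depend only on $L,\nu,\kappa,\Gamma,c_0,\delta$. Constants $K_0$ may depend in addition on an upper bound for $\|\omega_0\|_2+\|w_0\|_2+\|\theta_0\|_2$, and constants $K$ on an upper bound for $\|U_0\|_V$. None of them depends on time.

\begin{theorem}\label{main}
Assume (\ref{H1}) and (\ref{H2}), and let $U_0\in V$. Then (\ref{m1})--(\ref{m4}) has a unique strong solution on every interval $[0,T]$, and
\begin{align}\label{bound}
\sup_{t\ge0}\|U(t)\|_V^2+\int_0^\infty\big(\|\cL^{1/2}\omega\|_2^2+\|\Delta_hw\|_2^2+\|\Delta_h\theta\|_2^2\big)dt\le K .
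\end{align}
For all $t\ge0$ it satisfies the energy identity
\begin{align}\label{energy}
&\tfrac12\|U(t)\|_2^2+\int_0^t\big(\|\cL^{1/2}\bu\|_2^2+\nu\|\nabla_hw\|_2^2+\kappa\|\nabla_h\theta\|_2^2+\|\bar{w\theta}\|_2^2\big)ds\notag\\
&\qquad=\tfrac12\|U_0\|_2^2+\Gamma\int_0^t(\theta,w)\,ds .
\end{align}
If $\tilde U$ is the strong solution with data $\tilde U_0\in V$, then
\begin{align}\label{lip}
\|U(t)-\tilde U(t)\|_2^2\le Ke^{-\gamma t}\|U_0-\tilde U_0\|_2^2,\qquad t\ge0 .
\end{align}
\end{theorem}

The second theorem shows that vertical regularity persists and that all first derivatives decay. In \cite{CGT2}, the bound obtained for the vertical derivatives grows exponentially in time.

\begin{theorem}\label{decay}
The solution of Theorem \ref{main} satisfies
\[
\|U(t)\|_2^2+\|\nabla_hU(t)\|_2^2\le Ke^{-\gamma t},\qquad t\ge0 .
\]
If also $\partial_zU_0\in L^2(\Omega)$, then for all $t\ge0$,
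\begin{align}\label{zdecay}
e^{\gamma t}\|U_z(t)\|_2^2+\int_0^te^{\gamma s}\big(\|\cL^{1/2}\bu_z\|_2^2+\|\nabla_hw_z\|_2^2+\|\nabla_h\theta_z\|_2^2\big)ds\le K\|\partial_zU_0\|_2^2 .
\end{align}
\end{theorem}

For $-\cD\omega=\epsilon^2\phi_{zz}$ one has $\|\cL^{1/2}\bu_z\|_2^2=\nu\|\omega_z\|_2^2+\epsilon^2\|\phi_{zz}\|_2^2$. For this dissipation and $H^1$ data, we therefore recover the solutions of \cite{CGT2}. Taking $\theta_0=0$ extends the result of \cite{CGT1} in the same way.

The last theorem identifies (\ref{H1}) as the exact condition for the critical bound.

\begin{theorem}\label{sharp}
Assume (\ref{H2}).
\begin{enumerate}[(i)]
\item If (\ref{H1}) holds, then the integral (\ref{critical}) is at most $K_0$ for every strong solution.
\item If (\ref{H1}) fails for every $c_0>0$, then there are smooth global solutions with $\omega_0=\theta_0=0$ and $\|w_0\|_2=1$ for which (\ref{critical}) is arbitrarily large.
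\end{enumerate}
For the operators (\ref{family}) with $\alpha>1$, the bound in (i) holds if and only if $2\alpha+\beta\ge2$ and $6\alpha+\beta\ge8$.
\end{theorem}

\section{Auxiliary inequalities}\label{S2}

All functions in this section have zero horizontal average. Put $q=\jm/|\xi|^2$. Conditions (\ref{H1}) and (\ref{H2}) remain true, with another constant, when $|m|$ is replaced by $\jm$. For $m\ne0$ this is because $\jm\le2|m|$, and for $m=0$ it is because $|\xi|\ge2\pi/L$. Interpolating (\ref{H2}) with $\ell\ge\nu|\xi|^2$, we get
\begin{align}\label{sym1}
|\xi|^2q^\tau\le C\ell\quad\text{for }0\le\tau\le1+\delta;\qquad\text{in particular, }\ |\xi|^2+\jm\le C\ell .
\end{align}
Condition (\ref{H1}) becomes
\begin{align}\label{sym2}
\jm^{3/2}\le C|\xi|\ell\quad\text{if }\jm\le|\xi|^6,\qquad\quad \jm|\xi|^2\le C\ell\quad\text{if }\jm>|\xi|^6 .
\end{align}

The first lemma is an anisotropic product law of a standard kind; compare \cite{If}.

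\begin{lemma}\label{product}
For $0<\sigma<1$,
\[
\|fg\|_2\le C_\sigma\|\Lambda_z^{\delta}\Lambda_h^{1-\sigma}f\|_2\,\|\Lambda_z^{1/2-\delta}\Lambda_h^{\sigma}g\|_2 .
\]
\end{lemma}

\begin{proof}
At each height, the H\"older and Sobolev inequalities give
\[
|fg|_2\le|f|_{2/\sigma}|g|_{2/(1-\sigma)}\le C_\sigma|\Lambda_h^{1-\sigma}f|_2|\Lambda_h^\sigma g|_2 .
\]
For $2\le p<\infty$, Minkowski's inequality and the Sobolev inequality in $z$ show that the $L^p(0,1)$ norm of $|F|_2$ is at most $C_p\|\Lambda_z^{1/2-1/p}F\|_2$. It remains to apply H\"older's inequality in $z$ with the exponents $2/(1-2\delta)$ and $1/\delta$.
\end{proof}

Next comes a logarithmic inequality in the spirit of Brezis and Gallouet \cite{BG}. Define
\[
Q(f)=\|\nabla_hf\|_2^2+\|\Lambda_z^{1/2}f\|_2^2 .
\]

\begin{lemma}\label{log}
Assume (\ref{H2}). For every $R\ge2$,
\begin{align}\label{log1}
\|f\|_{\infty,2}^2\le C(\log R)\,Q(f)+CR^{-\delta}\|\cL^{1/2}f\|_2^2 .
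\end{align}
In particular,
\begin{align}\label{log2}
\|f\|_{\infty,2}\le C\|\cL^{1/2}f\|_2 .
\end{align}
\end{lemma}

\begin{proof}
By Parseval's identity in $(x,y)$, we have $\|f\|_{\infty,2}^2\le\sum_\xi\big(\sum_m|\hat f(\xi,m)|\big)^2$. For fixed $\xi$, at most $C|\xi|^2$ values of $m$ satisfy $\jm\le|\xi|^2$. Together with (\ref{sym1}), this gives
\[
\sum_{\jm\le R|\xi|^2}\frac1{|\xi|^2+\jm}\le C\log R,\qquad
\sum_{\jm>R|\xi|^2}\frac1\ell\le C\sum_{\jm>R|\xi|^2}\frac{|\xi|^{2\delta}}{\jm^{1+\delta}}\le CR^{-\delta}.
\]
The Cauchy--Schwarz inequality on these two ranges of $m$ proves (\ref{log1}). For (\ref{log2}), take $R=2$ and use (\ref{sym1}).
\end{proof}

\begin{lemma}\label{tri}
Assume (\ref{H2}). Then
\[
\int_0^1\bar{|\mathbf v||\nabla_hf||g|}\,dz\le C\|\cL^{1/2}\mathbf v\|_2\|\nabla_hf\|_2^{1/2}\|\Delta_hf\|_2^{1/2}\|g\|_2^{1/2}\|\nabla_hg\|_2^{1/2}.
\]
\end{lemma}

\begin{proof}
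The integrand is at most $\|\mathbf v\|_{\infty,2}|\nabla_hf|_4|g|_4$. Apply (\ref{log2}), Ladyzhenskaya's inequality $|g|_4^2\le C|g|_2|\nabla_hg|_2$ to $g$ and to $\nabla_hf$, and then H\"older's inequality in $z$.
\end{proof}

Finally, we recall de Simon's maximal regularity theorem \cite{dS}, in the self-adjoint case.

\begin{lemma}\label{maxreg}
Let $A$ be a positive self-adjoint operator on a Hilbert space $H$, and let $1<p<\infty$. There is a constant $C_p$, depending only on $p$, such that for all $T>0$,
\[
\Big\|A\int_0^te^{-(t-s)A}f(s)\,ds\Big\|_{L^p(0,T;H)}\le C_p\|f\|_{L^p(0,T;H)} .
\]
\end{lemma}

\section{Existence of strong solutions}\label{S3}

In sections \ref{S3}--\ref{S5} we assume (\ref{H1}) and (\ref{H2}). Fix $U_0\in V$ and put $M=\|\theta_0\|_{\infty,2}$.

\subsection{The approximate system}
Let $P_n^h$ be the projection onto the frequencies $0<|\xi|\le n$, and let $P_n$ be the projection onto those that also satisfy $|m|\le n$. Consider
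\begin{align}
&\partial_tw_n+P_n(\bu_n\cdot\nabla_hw_n)-\partial_z\phi_n=\Gamma P_n\theta_n+\nu\Delta_hw_n,\label{g1}\\
&\partial_t\omega_n+P_n(\bu_n\cdot\nabla_h\omega_n)-\partial_zw_n=-\cL\omega_n,\label{g2}\\
&\partial_t\theta_n+P_n^h(\bu_n\cdot\nabla_h\theta_n)+w_n\bar{w_n\theta_n}=\kappa\Delta_h\theta_n,\label{g3}
\end{align}
together with (\ref{m4}) and the data $P_nw_0$, $P_n\omega_0$, $P_n^h\theta_0$. The temperature is not truncated in $z$, so that it can be estimated at each height.

The functions $w_n$ and $\omega_n$ lie in a finite-dimensional space. We seek $\theta_n$ in the Banach space of bounded measurable functions of $z$ with values in the horizontal trigonometric polynomials of frequencies $0<|\xi|\le n$. On the product of these spaces, (\ref{g1})--(\ref{g3}) is an ordinary differential equation with a polynomial vector field. It therefore has a unique maximal solution $U_n$. The bounds (\ref{th2}) and (\ref{en2}) below show that this solution is global.

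\subsection{Uniform bounds}
In this subsection we drop the index $n$. All constants are independent of $n$. We write $b=\bar{w\theta}$, which is a function of $(z,t)$.

\subsubsection{Estimate for $|\theta|_2$}
Multiply (\ref{g3}) by $\theta$ and average in $(x,y)$. For almost every $z$,
\begin{align}\label{th1}
\tfrac12\partial_t|\theta|_2^2+\kappa|\nabla_h\theta|_2^2+b^2=0 .
\end{align}
Since $\kappa|\nabla_h\theta|_2^2\ge\gamma|\theta|_2^2$, it follows that
\begin{align}\label{th2}
e^{\gamma t}|\theta(t)|_2^2+2\int_0^te^{\gamma s}b^2\,ds\le|\theta_0|_2^2\le M^2 .
\end{align}
Integrating the first inequality in $z$ gives $\|\theta(t)\|_2^2\le e^{-\gamma t}\|\theta_0\|_2^2$.

\subsubsection{Estimate for $\|\bu\|_2^2+\|w\|_2^2$}
Test (\ref{g1}) with $w$ and (\ref{g2}) with $\phi$. The nonlinear terms vanish by (\ref{cancel}), and $(\phi_z,w)+(w_z,\phi)=0$. By the Poincar\'e and Young inequalities,
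\[
\frac d{dt}\big(\|\bu\|_2^2+\|w\|_2^2\big)+2\|\cL^{1/2}\bu\|_2^2+\nu\|\nabla_hw\|_2^2\le C\|\theta\|_2^2 .
\]
Hence
\begin{align}\label{en2}
\sup_{t}\big(\|\bu\|_2^2+\|w\|_2^2\big)+\int_0^\infty\big(\|\cL^{1/2}\bu\|_2^2+\|\nabla_hw\|_2^2\big)dt\le K_0 .
\end{align}

\subsubsection{Estimate for $\int Q(\omega)\,dt$}\label{key}
This is the main step. Decompose
\[
\omega=\zeta+r,\qquad \zeta(t)=\int_0^te^{-(t-s)\cL}w_z(s)\,ds .
\]
Then $r=P_nr$, and
\begin{align}\label{req}
r_t+\cL r+P_n(\bu\cdot\nabla_h\omega)=0,\qquad r(0)=P_n\omega_0 .
\end{align}
We fix the exponents
\[
\sigma=\delta^2,\qquad \eta=\delta-\frac\sigma2\in\Big(0,\frac14\Big).
\]

\emph{Step 1: the linear part.}
Let $S$ be a Fourier multiplier whose symbol satisfies $|S(\xi,m)|\jm\le C|\xi|^j\ell$ for some $j\ge0$. Then $\|S\cL^{-1}w_z\|_2\le C\|\Lambda_h^jw\|_2$. Lemma \ref{maxreg}, with $A=\cL$ and $f=S\cL^{-1}w_z$, gives
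\begin{align}\label{S}
\int_0^\infty\|S\zeta\|_2^p\,dt\le C_p\int_0^\infty\|\Lambda_h^jw\|_2^p\,dt,\qquad1<p<\infty .
\end{align}
We use this three times. Let $\Pi$ be the projection onto the frequencies $\jm\le|\xi|^6$. By (\ref{sym1}) and (\ref{sym2}), both $S=\Lambda_h$ and $S=\Lambda_z^{1/2}\Pi$ are admissible with $j=1$. Taking $p=2$ and using (\ref{en2}), we find
\begin{align}\label{z1}
\int_0^\infty\big(\|\nabla_h\zeta\|_2^2+\|\Lambda_z^{1/2}\Pi\zeta\|_2^2\big)dt\le K_0 .
\end{align}
Next, $S=\Lambda_z^\delta\Lambda_h^{-\sigma}$ is admissible with $j=2\eta$, because
\[
\jm^{1+\delta}|\xi|^{-\sigma}=|\xi|^{2\eta}\,|\xi|^2q^{1+\delta}\le C|\xi|^{2\eta}\ell .
\]
Take $p=1/\eta$, and note that $\|\Lambda_h^{2\eta}w\|_2^{1/\eta}\le\|w\|_2^{1/\eta-2}\|\nabla_hw\|_2^2$. By (\ref{en2}),
\begin{align}\label{z2}
\int_0^\infty g^{1/\eta}\,dt\le K_0,\qquad\text{where } g=\|\Lambda_z^\delta\Lambda_h^{-\sigma}\zeta\|_2 .
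\end{align}

\emph{Step 2: the remainder.}
Put $X=\|r\|_2$, $Y=\|\cL^{1/2}r\|_2$ and $h=\|\nabla_h\zeta\|_2$. Test (\ref{req}) with $r$. Since $(\bu\cdot\nabla_hr,r)=0$,
\begin{align}\label{r1}
\frac12\frac d{dt}X^2+Y^2=-(\bu\cdot\nabla_h\zeta,r)\le h\,\|r\bu\|_2 .
\end{align}
By Lemma \ref{product} and the identity $|\hat\bu|=|\hat\omega|/|\xi|$,
\[
\|r\bu\|_2\le C\big(g+\|\Lambda_z^\delta\Lambda_h^{-\sigma}r\|_2\big)\|\Lambda_z^{1/2-\delta}\Lambda_h^\sigma r\|_2 .
\]
We have $\delta/\eta=(1-\delta/2)^{-1}\le1+\delta$, so (\ref{sym1}) yields
\[
\jm^\delta|\xi|^{-\sigma}=\big(|\xi|^2q^{\delta/\eta}\big)^\eta\le C\ell^{\eta},\qquad
\jm^{1/2-\delta}|\xi|^\sigma\le C\ell^{1/2-\delta+\sigma/2}=C\ell^{1/2-\eta}.
\]
Moreover, $\|\cL^\eta r\|_2\le X^{1-2\eta}Y^{2\eta}$ and $\|\cL^{1/2-\eta}r\|_2\le X^{2\eta}Y^{1-2\eta}$ by interpolation. The right side of (\ref{r1}) is therefore at most
\[
ChXY+Ch\,(gX^{2\eta})\,Y^{1-2\eta}.
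\]
Apply Young's inequality, using the exponents $2$, $1/\eta$ and $2/(1-2\eta)$ for the three factors of the second term. This gives
\[
\frac d{dt}X^2+Y^2\le C\big(h^2+g^{1/\eta}\big)(1+X^2).
\]
By (\ref{z1}), (\ref{z2}) and Gronwall's inequality,
\begin{align}\label{r2}
\sup_t\|r\|_2^2+\int_0^\infty\|\cL^{1/2}r\|_2^2\,dt\le K_0 .
\end{align}

\emph{Step 3: conclusion.}
At the frequencies $\jm>|\xi|^6$, (\ref{sym2}) gives $\jm|\hat\omega|^2\le C\ell|\hat\bu|^2$. Also $Q(r)\le C\|\cL^{1/2}r\|_2^2$ by (\ref{sym1}). Thus
\[
Q(\omega)\le C\big(\|\nabla_h\zeta\|_2^2+\|\Lambda_z^{1/2}\Pi\zeta\|_2^2+\|\cL^{1/2}r\|_2^2+\|\cL^{1/2}\bu\|_2^2\big).
\]
From (\ref{en2}), (\ref{z1}) and (\ref{r2}) we conclude that
\begin{align}\label{Q}
\int_0^\infty Q(\omega)\,dt\le K_0 .
\end{align}

\subsubsection{Estimate for $\|\omega\|_2^2+\|\nabla_hw\|_2^2$}\label{horiz}
Call this quantity $Z(t)$. Test (\ref{g1}) with $-\Delta_hw$ and (\ref{g2}) with $\omega$. The terms with a vertical derivative cancel again, since
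\[
(\phi_z,-\Delta_hw)+(w_z,\omega)=(\omega_z,w)+(w_z,\omega)=0 .
\]
An integration by parts and Ladyzhenskaya's inequality show that, at each height,
\begin{align}\label{stretch}
\big|\bar{(\bu\cdot\nabla_hf)\Delta_hf}\big|\le C|\nabla_h\bu|_2|\nabla_hf|_4^2\le C|\omega|_2|\nabla_hf|_2|\Delta_hf|_2 .
\end{align}
Using this with $f=w$, and then Young's inequality, we obtain
\[
Z'+2\|\cL^{1/2}\omega\|_2^2+\nu\|\Delta_hw\|_2^2\le CZ\|\omega\|_{\infty,2}^2+C\|\theta\|_2^2 .
\]
Apply (\ref{log1}) with $R=(C_1(e+Z))^{1/\delta}$. If $C_1\ge1$ is large enough, the term containing $R^{-\delta}$ contributes at most $\|\cL^{1/2}\omega\|_2^2$. Hence
\begin{align}\label{osgood}
Z'+\|\cL^{1/2}\omega\|_2^2+\nu\|\Delta_hw\|_2^2\le C\big(Q(\omega)+\|\theta\|_2^2\big)(e+Z)\log(e+Z).
\end{align}
By (\ref{th2}) and (\ref{Q}), the function $\log\log(e+Z)$ increases by at most $K_0$. Integrating (\ref{osgood}) and using (\ref{log2}), we arrive at
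\begin{align}\label{Z}
\sup_tZ+\int_0^\infty\big(\|\cL^{1/2}\omega\|_2^2+\|\Delta_hw\|_2^2+\|\omega\|_{\infty,2}^2\big)dt\le K .
\end{align}

\subsubsection{Estimate for $\|\nabla_h\theta\|_2^2$}
Multiply (\ref{g3}) by $-\Delta_h\theta$ and average in $(x,y)$. The nonlocal term becomes $b\,\bar{\nabla_hw\cdot\nabla_h\theta}$. With (\ref{stretch}) for $f=\theta$, we get, for almost every $z$,
\[
\partial_t|\nabla_h\theta|_2^2+\kappa|\Delta_h\theta|_2^2\le\big(C|\omega|_2^2+b^2\big)|\nabla_h\theta|_2^2+|\nabla_hw|_2^2 .
\]
By (\ref{th2}) and (\ref{Z}), the time integral of $C|\omega|_2^2+b^2$ is at most $K$, uniformly in $z$. We apply Gronwall's inequality at each height, integrate in $z$, and use (\ref{en2}):
\begin{align}\label{th3}
\sup_t\|\nabla_h\theta\|_2^2+\int_0^\infty\|\Delta_h\theta\|_2^2\,dt\le K .
\end{align}
Estimates (\ref{th2}), (\ref{Z}) and (\ref{th3}) prove (\ref{bound}) for the approximate solutions. In particular,
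\begin{align}\label{a}
\int_0^\infty a(t)\,dt\le K,\qquad\text{where } a=\|\nabla_hU\|_2^2\|\Delta_hU\|_2^2 .
\end{align}

\subsubsection{Estimate for the difference of two solutions}\label{diff}
Let $\tilde U$ be a second solution of (\ref{g1})--(\ref{g3}) with the same $n$, and write $U-\tilde U=U^*=(\bu^*,w^*,\theta^*)^{tr}$. Test the differences of the first two equations with $w^*$ and $\phi^*$. By (\ref{cancel}),
\begin{align}\label{d1}
&\frac12\frac d{dt}\big(\|\bu^*\|_2^2+\|w^*\|_2^2\big)+\|\cL^{1/2}\bu^*\|_2^2+\nu\|\nabla_hw^*\|_2^2\notag\\
&\qquad=-(\bu^*\cdot\nabla_h\bu,\bu^*)-(\bu^*\cdot\nabla_hw,w^*)+\Gamma(\theta^*,w^*).
\end{align}
For the temperature we use
\[
w\bar{w\theta}-\tilde w\bar{\tilde w\tilde\theta}=w^*b+\tilde w\,\bar{w^*\theta}+\tilde w\,\bar{\tilde w\theta^*}.
\]
For almost every $z$, this gives
\begin{align}\label{d2}
\tfrac12\partial_t|\theta^*|_2^2+\kappa|\nabla_h\theta^*|_2^2+\big(\bar{\tilde w\theta^*}\big)^2
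=-\bar{(\bu^*\cdot\nabla_h\theta)\theta^*}-b\,\bar{w^*\theta^*}-\bar{w^*\theta}\;\bar{\tilde w\theta^*}.
\end{align}
By (\ref{th2}), we have $|\bar{w^*\theta}|\le Me^{-\gamma t/2}|w^*|_2$. Young's inequality then yields
\begin{align}\label{d3}
\partial_t|\theta^*|_2^2+2\kappa|\nabla_h\theta^*|_2^2\le2\,\bar{|\bu^*||\nabla_h\theta||\theta^*|}+e^{\gamma t}b^2|\theta^*|_2^2+(1+M^2)e^{-\gamma t}|w^*|_2^2 .
\end{align}
We remove the second term on the right with the weight
\[
\rho(z,t)=\exp\Big(\frac{M^2}2-\int_0^te^{\gamma s}b^2\,ds\Big).
\]
By (\ref{th2}), it satisfies $1\le\rho\le e^{M^2/2}$. Define
\begin{align*}
E&=\|\bu^*\|_2^2+\|w^*\|_2^2+C_2\int_0^1\rho|\theta^*|_2^2\,dz,\\
F&=\|\cL^{1/2}\bu^*\|_2^2+\nu\|\nabla_hw^*\|_2^2+C_2\kappa\int_0^1\rho|\nabla_h\theta^*|_2^2\,dz .
\end{align*}
The Poincar\'e inequality gives $F\ge\gamma E$. It also allows us to fix $C_2\ge1$ so that $2|\Gamma(\theta^*,w^*)|\le F/4$.

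Multiply (\ref{d3}) by $C_2\rho$, integrate in $z$, and add twice (\ref{d1}). By Lemma \ref{tri}, the three transport terms together are at most
\[
Ka^{1/4}E^{1/4}F^{3/4}\le\tfrac14F+KaE .
\]
Consequently,
\[
E'+\gamma E+\tfrac12F\le K\big(a+e^{-\gamma t}\big)E .
\]
By (\ref{a}) and Gronwall's inequality, for all $t\ge0$,
\begin{align}\label{d4}
e^{\gamma t}\|U^*(t)\|_2^2+\int_0^te^{\gamma s}\big(\|\cL^{1/2}\bu^*\|_2^2+\|\nabla_hw^*\|_2^2+\|\nabla_h\theta^*\|_2^2\big)ds\le K\|U^*(0)\|_2^2 .
\end{align}
This derivation used only (\ref{d1}), (\ref{d2}), and the bounds (\ref{th2}) and (\ref{a}) for $U$.

\subsection{Passage to the limit}
We have no bound on $\partial_zw_n$ or $\partial_z\theta_n$, so compactness will come from (\ref{d4}). Let $\tau_{\mathbf h}$ be the translation by $\mathbf h\in\mathbb R^3$. The function $\tau_{\mathbf h}U_n$ is the approximate solution associated with the data $\tau_{\mathbf h}U_0$. Therefore
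\[
\|\tau_{\mathbf h}U_n(t)-U_n(t)\|_2\le K\|\tau_{\mathbf h}U_0-U_0\|_2\qquad\text{for all }n,\ t,\ \mathbf h .
\]
By the Kolmogorov--Riesz theorem, all the $U_n(t)$ lie in one compact subset of $L^2(\Omega)$. Their Fourier tails are thus uniformly small. The equations and (\ref{bound}) show that each Fourier coefficient of $U_n$ is Lipschitz in $t$, uniformly in $n$. So the sequence is equicontinuous in time with values in $L^2(\Omega)$. By the Arzel\`a--Ascoli theorem, a subsequence converges to some $U$ in $C([0,T];L^2(\Omega))$ for every $T$.

The limit satisfies $U(0)=U_0$ and $\|\theta(t)\|_{\infty,2}\le M$. By Fatou's lemma in the Fourier variables, it also satisfies (\ref{bound}) and (\ref{Q}).

The transport terms are horizontal derivatives of $\bu_nw_n$, $\bu_n\theta_n$ and $\bu_n\otimes\bu_n$, and these products converge in $C([0,T];L^1(\Omega))$. For the cubic term,
\[
\big|w_n\bar{w_n\theta_n}-w\bar{w\theta}\big|_2\le M\big(|w_n|_2+|w|_2\big)|w_n-w|_2+|w|_2^2\,|\theta_n-\theta|_2 .
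\]
The first term on the right tends to zero in $L^1$ with respect to $(z,t)$. So does the second, since it tends to zero in measure and is dominated by $2M|w|_2^2$. We may therefore pass to the limit in every Fourier coefficient of (\ref{g1})--(\ref{g3}). Hence $U$ is a global strong solution. This proves the existence statement and (\ref{bound}) in Theorem \ref{main}.

\section{Uniqueness and continuous dependence on initial data}\label{S4}

We first check that the identities (\ref{th1}), (\ref{d1}) and (\ref{d2}) hold for arbitrary strong solutions on $[0,T]$. Let $f$ be a component of a strong solution. By the Sobolev inequality in $(x,y)$ and (\ref{log2}),
\begin{align}\label{L1}
\|\bu\cdot\nabla_hf\|_2\le C\|\omega\|_{\infty,2}\|\Delta_hf\|_2\le C\|\cL^{1/2}\omega\|_2\|\Delta_hf\|_2\in L^1(0,T).
\end{align}

For (\ref{d1}), work with one frequency at a time. The Fourier coefficients of $w^*$ and $\omega^*$ are absolutely continuous in time. Multiply their equations by the complex conjugates of $\hat w^*$ and $\hat\phi^*$, add, and take the real part. The terms coming from $\phi^*_z$ and $w^*_z$ cancel at each frequency. Now integrate in time and sum over the frequencies. The dissipative terms converge monotonically. The transport terms converge by (\ref{cancel}), (\ref{L1}) and dominated convergence. This proves (\ref{d1}).

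For the temperature, we have $|w\bar{w\theta}|_2\le|w|_2^2\|\theta\|_{\infty,2}$. Together with (\ref{L1}), this shows that $\bu\cdot\nabla_h\theta$, $w\bar{w\theta}$ and $\Delta_h\theta$ are integrable in $(z,t)$ with values in $L^2([0,L]^2)$. By Fubini's theorem, for almost every $z$ the map $t\mapsto\theta(\cdot,z,t)$ is absolutely continuous into $L^2([0,L]^2)$, starts from $\theta_0(\cdot,z)$, and solves (\ref{m3}). Identities (\ref{th1}) and (\ref{d2}) follow, and (\ref{th1}) implies (\ref{th2}). All terms in (\ref{d2}) are integrable in $(z,t)$, so the function $E$ of section \ref{diff} is absolutely continuous.

Now let $U$ be the solution constructed in section \ref{S3}, and let $\tilde U$ be any strong solution on $[0,T]$. The solution $U$ satisfies (\ref{th2}), and it satisfies (\ref{a}) by (\ref{bound}). The argument of section \ref{diff} therefore applies, and (\ref{d4}) holds for $U^*=U-\tilde U$. This proves uniqueness and (\ref{lip}). To obtain (\ref{energy}), take $\tilde U=0$ in (\ref{d1}), add the integral of (\ref{th1}) in $z$, and integrate in time. Theorem \ref{main} is proved. \qed

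\section{Large-time behavior}\label{S5}

We prove Theorem \ref{decay}. Let $\mathbf e$ be a coordinate direction with $\partial_{\mathbf e}U_0\in L^2(\Omega)$. For $\lambda\ne0$, the translate $\tau_{\lambda\mathbf e}U$ is a strong solution, and
\[
\|U_0-\tau_{\lambda\mathbf e}U_0\|_2\le|\lambda|\,\|\partial_{\mathbf e}U_0\|_2 .
\]
Apply (\ref{d4}) with $\tilde U=\tau_{\lambda\mathbf e}U$, divide by $\lambda^2$, and let $\lambda\to0$. By Fatou's lemma in the Fourier variables, (\ref{d4}) holds with $\partial_{\mathbf e}U$ in place of $U^*$.

For the vertical direction, this is (\ref{zdecay}). For the two horizontal directions, it gives $\|\nabla_hU(t)\|_2^2\le Ke^{-\gamma t}$. The Poincar\'e inequality then gives the same bound for $\|U(t)\|_2^2$. \qed

\section{Sharpness of the assumptions}\label{S6}

We prove Theorem \ref{sharp}. Part (i) follows from (\ref{Q}) and uniqueness.

For part (ii), fix $(\xi,m)$ with $m\ne0$. Put $\psi=\xi_1x+\xi_2y+mz$, and consider
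\[
\theta=0,\qquad w=\sqrt2\,A(t)\cos\psi,\qquad \omega=\sqrt2\,|\xi|B(t)\sin\psi .
\]
The field $\bu$ is orthogonal to $\xi$, so the transport terms vanish. With $\lambda=\nu|\xi|^2$ and $c=m/|\xi|$, the system reduces to
\[
A'=-\lambda A+cB,\qquad B'=-\ell B-cA .
\]
Take $A(0)=1$ and $B(0)=0$, so that $\|w_0\|_2=1$ and $\omega_0=0$. The solution decays exponentially. Let $I_1$, $I_2$, $I_3$ be the integrals of $A^2$, $B^2$, $AB$ over $(0,\infty)$. Integrating $(A^2+B^2)'$, $(B^2)'$ and $(AB)'$, we find
\[
\lambda I_1+\ell I_2=\tfrac12,\qquad cI_3=-\ell I_2,\qquad(\lambda+\ell)I_3=c(I_2-I_1).
\]
Hence $I_2=c^2/\big(2(\lambda+\ell)(c^2+\lambda\ell)\big)$. Since $\lambda\le\ell$,
\begin{align*}
\int_0^\infty\big\||\partial_z|^{1/2}\omega\big\|_2^2\,dt=|m||\xi|^2I_2
&=\frac{|m|^3|\xi|^2}{2(\lambda+\ell)(m^2+\nu|\xi|^4\ell)}\\
&\ge\frac18\min\Big\{\frac{|m||\xi|^2}{\ell},\ \frac{|m|^3}{\nu|\xi|^2\ell^2}\Big\}.
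\end{align*}
If (\ref{H1}) fails for every $c_0>0$, both entries of the minimum tend to infinity along some sequence of frequencies. This proves (ii). Note that (\ref{H2}) was not used here.

It remains to consider (\ref{family}) with $\alpha>1$. In the range (\ref{range}), conditions (\ref{H1}) and (\ref{H2}) were verified in section \ref{S1}. If $2\alpha+\beta<2$, let $|\xi|\to\infty$ with $|m|\approx|\xi|^{2+\varepsilon}$ for a small $\varepsilon>0$. Then $\ell\le C|\xi|^2$, while the right side of (\ref{H1}) has size $|\xi|^{2+3\varepsilon/2}$. If $6\alpha+\beta<8$, take $|m|\approx|\xi|^6$. Then $\ell=o(|\xi|^8)$, while the right side of (\ref{H1}) has size $|\xi|^8$. In both cases (\ref{H1}) fails, and the solutions above violate the bound in (i). \qed

\begin{remark}
Regularity can persist a logarithm beyond this threshold. Put
\[
\mu(\xi,m)=\frac1\ell+\min\Big\{\frac{\jm^2}{|\xi|^2\ell^2},\ \frac{|\xi|^2}{\ell}\Big\}.
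\]
Theorems \ref{main} and \ref{decay} remain true, with constants depending also on $C_3$, if (\ref{H1}) is replaced by
\begin{align}\label{H1'}
\sum_{\jm\le R|\xi|^2}\mu(\xi,m)\le C_3\log R\qquad\text{for all }\xi\text{ and all }R\ge2 .
\end{align}
To see this, redefine $Q(f)=\sum|\hat f|^2/\mu$. Then (\ref{log1}) follows from (\ref{H1'}) by the same proof. Condition (\ref{H1}) was used only to obtain (\ref{Q}); in particular, (\ref{r2}) does not depend on it. At each frequency, either
\[
\frac{|\hat\omega|^2}\mu\le\ell|\hat\bu|^2\qquad\text{or}\qquad\frac{|\hat\omega|^2}\mu\le\frac{2|\xi|^2\ell^2}{\jm^2}|\hat\zeta|^2+2\ell|\hat r|^2 .
\]
So (\ref{Q}) holds for the new $Q$, by (\ref{en2}), (\ref{r2}), and (\ref{S}) with the symbol $|\xi|\ell/\jm$, $j=1$ and $p=2$. The remaining arguments are unchanged.

An example is $d=\epsilon^2|m|^{4/3}(\log(e+|m|))^{-2/3}$, which satisfies (\ref{H2}) but not (\ref{H1}). Here $\sum_m1/\ell\le C$, so we need only check (\ref{H1'}) for large $|\xi|$. For $N\ge2$,
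\[
\sum_{\jm\le N}\frac{\jm^2}{|\xi|^2\ell^2}\le\frac{CN^{1/3}(\log N)^{4/3}}{|\xi|^2},\qquad
\sum_{\jm>N}\frac{|\xi|^2}\ell\le\frac{C|\xi|^2(\log N)^{2/3}}{N^{1/3}} .
\]
If $R\le|\xi|$, the first bound with $N=|\xi|^3$ gives (\ref{H1'}). If $R>|\xi|$, the two bounds with $N=|\xi|^6/\log|\xi|$ give $\sum_m\mu\le C\log|\xi|\le C\log R$.
\end{remark}

\end{document}
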